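\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\X}{\mathcal{X}}
\DeclareMathOperator*{\Res}{Res}

\title[A single norm identity for Li coefficients]
{A single norm identity for Li coefficients\\ and the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki showed that the Riemann hypothesis is equivalent to the validity, for all $n$,
of an identity expressing the $n$th Li coefficient by an $L^2$-norm.
We show that, after his functions are multiplied by an explicit weight,
the identity for $n=1$ alone is equivalent to the Riemann hypothesis.
For the unweighted functions, each identity with $n\geq2$ yields a zero-free region,
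and any infinite set of them yields the Riemann hypothesis.
Both of the latter results are optimal in a natural class of entire functions.
\end{abstract}
\maketitle

\section{Introduction and the results}

Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and write its zeros as $\rho=\beta+i\gamma$.
Zeros are always counted with multiplicity, and $\sum_\rho$ means $\lim_{T\to\infty}\sum_{|\gamma|\leq T}$.
By a theorem of Li \cite{Li97}, the Riemann hypothesis (RH) is equivalent to the nonnegativity of all the numbers
\[
\lambda_n:=\sum_\rho\left[1-\left(1-\frac1\rho\right)^n\right],\qquad n\geq1 .
\]
Bombieri and Lagarias \cite{BoLa99} interpreted this as a case of Weil's positivity.
Suzuki \cite{Su23} explained the nonnegativity by means of the functions
\begin{equation}\label{defG}
H_n(s):=\frac{\xi(s)}{\xi(s)+\xi'(s)}\sum_\rho\frac{1-(1-1/\rho)^n}{s-\rho},
\qquad G_n(z):=H_n\left(\frac12-iz\right).
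\end{equation}
(He defines $H_n$ by an arithmetic formula free of zeros, which agrees with \eqref{defG}
by \cite[Proposition 2.1]{Su23}.)
Under RH, the $G_n$ lie in the model space attached to the function $\xi+\xi'$ of Lagarias \cite{La06}.
Writing $\Vert\cdot\Vert$ for the norm of $L^2(\R)$, \cite[Theorem 1.1]{Su23} states that RH holds if and only if
\begin{equation}\label{id}
\lambda_n=\frac1{2\pi}\Vert G_n\Vert^2
\end{equation}
for \emph{all} $n\geq1$. Sufficiency comes from Li's criterion, so only the sign of the right-hand side is used.
The related criteria in \cite{SuA,SuB} also require infinitely many identities.
In \cite[Section 4.1]{Su23} it is asked how $\lambda_n$ and $G_n$ are related
unconditionally or when RH is false, even for $n=1$.
\medskip

Our first result reduces the number of identities to one.
Put $u=|(\xi'/\xi)(1/2-iz)|$ and define, for real $z$ outside a discrete set,
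\begin{equation}\label{defK}
K_n(z):=G_n(z)\left(\frac{(1+u^2)\log(1+u^2)}{2u^2}\right)^{1/2}.
\end{equation}
The weight arises from replacing the first factor in \eqref{defG} by $\sqrt a\,\xi/(\xi+a\xi')$
and averaging the squared modulus over $0<a<1$.

\begin{theorem}\label{thm1}
Every $K_n$ belongs to $L^2(\R)$, and the following are equivalent:
\begin{enumerate}
\item[(1)] RH holds;
\item[(2)] $\lambda_n=\frac1{2\pi}\Vert K_n\Vert^2$ for all $n\geq1$;
\item[(3)] $\lambda_1=\frac1{2\pi}\Vert K_1\Vert^2$.
\end{enumerate}
More precisely, we have unconditionally
\begin{equation}\label{gap}
\frac1{300}\sum_{\beta>1/2}\frac{\beta-1/2}{\gamma^2\log|\gamma|}
\leq\lambda_1-\frac1{2\pi}\Vert K_1\Vert^2
\leq3\sum_{\beta>1/2}\frac1{\gamma^2}<10^{-11}.
\end{equation}
\end{theorem}

Written out, with Euler's constant $\gamma_0$, identity (3) reads
\[
\frac1{4\pi}\int_\R\left(1+\frac{\lambda_1^2}{u^2}\right)\frac{\log(1+u^2)}{1/4+z^2}\,dz
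=\lambda_1=1+\frac{\gamma_0}2-\frac12\log4\pi=0.02309\ldots.
\]

The second result concerns the unweighted functions.
Put $R:=\sup_\rho|1-1/\rho|$, so that $R\geq1$, with equality exactly when RH holds.

\begin{theorem}\label{thm2}
There is an effective absolute constant $C$ with the following property.
If \eqref{id}, or merely $\Vert G_n\Vert^2\leq2\pi|\lambda_n|$, holds for one integer $n\geq2$,
then every zero of $\xi$ satisfies
\begin{equation}\label{region}
\left|\beta-\frac12\right|\leq C\gamma^2\,\frac{\log n}{n}.
\end{equation}
Consequently, RH holds if and only if \eqref{id} holds for infinitely many $n$.
If RH is false, then $\Vert G_n\Vert^2\asymp R^{2n}$ and $\lambda_n=O(R^n)$ as $n\to\infty$.
\end{theorem}

One would like to remove the weight from Theorem \ref{thm1},
or at least to replace the infinite set in Theorem \ref{thm2} by a finite one.
This is impossible in general.
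Let $\X$ be the class of nonconstant entire functions $F$ of order at most one
with $F(s)=F(1-s)=\overline{F(\bar s)}$, whose zeros lie in $0<\Re(s)<1$ and satisfy
\begin{equation}\label{density}
\#\{\rho:|\gamma-T|\leq1\}\leq C_0\log(|T|+2)\qquad(T\in\R)
\end{equation}
for some $C_0$. It contains $\xi$ by \cite[Theorems 2.12 and 9.2]{Tit86},
and $\lambda_n$, $G_n$, $R$ are defined for every $F\in\X$ in the same way.
We prove Theorem \ref{thm2} for all $F\in\X$ having no zeros with $|\gamma|<14$,
with $C$ depending only on $C_0$.

\begin{theorem}\label{thm3}
Let $F_0\in\X$ have all its zeros on the critical line.
\begin{enumerate}
\item[(1)] For every $N\geq1$ there is a function $F=F_0P\in\X$ which has zeros off the critical line
and satisfies \eqref{id} for $n=1,\dots,N$.
One may take for $P$ a polynomial with no zeros below a prescribed height.
One may also take $P(s)=2^{5Ns}E(2^{-s})$, where $E$ is a real polynomial of degree $10N$ with $E(0)=1$.
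\item[(2)] Fix $t_1\geq15$ with $F_0(1/2+it_1)\neq0$.
For every large $n$ there is a polynomial $P$ of degree $10$, with zeros within distance $1$ of $1/2\pm it_1$,
such that $F_0P\in\X$ satisfies \eqref{id} for this $n$ and has a zero with
$\beta-1/2\geq\gamma^2(\log n)/(8n)$.
\end{enumerate}
\end{theorem}

By (2), the region \eqref{region} is optimal in this class apart from the value of $C$.
If RH is true, then (1) applies to $F_0=\xi$.
It then gives a Dirichlet series with a functional equation, differing from $\zeta(s)$ in one Euler factor,
which satisfies the first $N$ identities and has zeros off the line.
\medskip

Criteria for RH consisting of a single integral are known for $\log|\zeta|$,
notably that of Balazard, Saias and Yor \cite{BSY99}, which uses the same Cauchy measure.
Their Jensen formula has only positive terms.
Jensen's formula for $1+\xi'/\xi$ instead contains the zeros of $\xi+\xi'$ and of $\xi$ with opposite signs.
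We avoid the former by comparing $\xi'/\xi$ with a function of positive real part.
A related comparison is used by Najnudel and Nikeghbali \cite{NN26} to obtain Cauchy limit laws for $\zeta'/\zeta$.
Zero-free regions of the shape $|1-1/\rho|<R_0$ were derived by Brown \cite{Br05} and Paloj\"arvi \cite{Pa18}
from the nonnegativity of Li coefficients over a long range of indices, whereas Theorem \ref{thm2} uses one index.

Section \ref{sec2} contains the preliminaries, including a residue formula which replaces the theory of model spaces.
The three theorems are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.
The only computational input is the verification of RH up to height $3\cdot10^{12}$
by Platt and Trudgian \cite{PT21}, which is used for Theorem \ref{thm1} and in Section \ref{sec61}.

\section{Preliminaries}\label{sec2}

In this section $F\in\X$ is arbitrary.

\subsection{Notation and two identities}

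Put $\ell:=F'/F$ and $g^*(s):=g(1-s)$ for any function $g$.
Since $F$ is an entire function of $(s-1/2)^2$ of order at most $1/2$, we have
\[
\ell(s)=\sum_\rho\frac1{s-\rho},\qquad \ell^*=-\ell,\qquad \ell(1)=\lambda_1=\sum_\rho\Re\frac1\rho>0 .
\]
On the critical line $s=1/2+it$ we write $\ell=iu$ with $u$ real; the sign of $u$ plays no role in \eqref{defK}.
The map $w=w(s):=1-1/s$ sends $\Re(s)>1/2$ onto the unit disc, satisfies $w^*=1/w$, and carries
\[
d\mu:=\frac{dt}{2\pi(1/4+t^2)}
\]
to normalized arc length. With $\lambda_0=0$, put $d_k:=\lambda_{k+1}-\lambda_k=\sum_\rho w(\rho)^k/\rho$ and
\begin{gather*}
A_n(s):=1-w^n=\frac1s\sum_{k=0}^{n-1}w^k,\qquad
B_n(s):=\frac1s\sum_{k=0}^{n-1}d_kw^{n-1-k},\\
M_n(s):=\sum_\rho\frac{A_n(\rho)}{s-\rho}.
\end{gather*}
Thus $H_n=M_n/(1+\ell)$ and $A_nA_n^*=A_n+A_n^*$.
From $w(s)-w(\rho)=(s-\rho)/(s\rho)$ we get $\sum_\rho(w(s)^n-w(\rho)^n)/(s-\rho)=B_n(s)$, that is,
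\begin{equation}\label{M}
M_n=A_n\ell+B_n,\qquad\text{in particular}\qquad sM_1=\ell+\lambda_1 .
\end{equation}
Hence $|H_n|\leq|A_n|+|B_n|$ on the critical line.
Replacing $s$ by $1-s$ in \eqref{M} and multiplying by $w^n$, we obtain
\begin{equation}\label{tail}
U_n(s):=\ell(s)-\frac1s\sum_{k=0}^{n-1}d_kw^k=w^n\bigl(\ell(s)+M_n(1-s)\bigr).
\end{equation}
In particular, the $d_k$ are the Taylor coefficients of $s\ell(s)$ in the variable $w$.

\subsection{Reflecting the zeros}

For a zero $\rho=1/2+\delta+i\gamma$ with $\delta>0$, put $\rho':=1-\bar\rho$ and
\[
v_\rho(s):=\frac1{s-\rho'}-\frac1{s-\rho}=\frac{-2\delta}{(s-\rho)(s-\rho')}.
\]
On the critical line $v_\rho=2\delta/(\delta^2+(t-\gamma)^2)>0$. The meromorphic function
\[
f:=\ell+\sum_{\beta>1/2}v_\rho
\]
is the sum defining $\ell$ with each such $\rho$ replaced by $\rho'$.
It is therefore holomorphic with positive real part in $\Re(s)>1/2$, and $\Im f=u$ on the line. Moreover,
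\begin{equation}\label{kappa}
\kappa:=f(1)-\lambda_1=\sum_{\beta>1/2}v_\rho(1)
=\sum_{\beta>1/2}\left(\Re\frac1\rho-\Re\frac1{1-\rho}\right)\leq\lambda_1 .
\end{equation}
As in the usual proof of Kolmogorov's inequality, $|f|^{1/2}\leq\sqrt2\,\Re f^{1/2}$ and Fatou's lemma give
\begin{equation}\label{kolm}
\int|u|^{1/2}\,d\mu\leq\sqrt{2f(1)}\leq2\sqrt{\lambda_1}.
\end{equation}

\subsection{A residue formula}

The \emph{Jensen disc} of a zero $\rho=1/2+\delta+i\gamma$ with $\delta>0$ is $|s-1/2-i\gamma|\leq\delta$.
For $y=s-1/2-i\gamma$ we have Jensen's identity
\[
\Re\left(\frac1{s-\rho}+\frac1{s-\rho'}\right)=\frac{2\Re(y)(|y|^2-\delta^2)}{|y^2-\delta^2|^2}.
\]
Hence $\Re\,\ell\geq0$ at all points of $\Re(s)>1/2$ outside the Jensen discs.

\begin{proposition}\label{res}
Suppose that the line $\Im(s)=T$ misses all Jensen discs for a sequence of $T\to\infty$.
Let $c>0$ and $Q_{n,c}:=(cA_n-B_n)(cA_n^*+B_n^*)$. Then
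\begin{equation}\label{resf}
\frac1{2\pi}\int_\R\frac{c\,|M_n(1/2+it)|^2}{c^2+u^2}\,dt
=\lambda_n+\lim_{T\to\infty}\sum_{|\Im(\omega)|<T}\Res_{s=\omega}\frac{Q_{n,c}}{c+\ell},
\end{equation}
where $T$ runs over that sequence and $\omega$ over the distinct zeros of $c+\ell$ in $\Re(s)>1/2$.
If all zeros of $F$ are on the critical line, the sum is empty.
\end{proposition}

\begin{proof}
We omit the subscripts. Multiplying out with \eqref{M} gives
\begin{equation}\label{MM}
MM^*+Q=(c+\ell)\bigl(AA^*(c-\ell)+AB^*-A^*B\bigr).
\end{equation}
Put $I:=cAA^*-Q/(c+\ell)$.
On the critical line $*$ acts on these functions as complex conjugation,
so \eqref{MM} shows that the integrand in \eqref{resf} is $\Re I$.
The integral of $I$ is real by the symmetry $t\mapsto-t$.

Consider the rectangle $1/2\leq\Re(s)\leq T$, $|\Im(s)|\leq T$.
On its boundary $|c+\ell|\geq c$, so $I=O(|s|^{-2})$.
Thus the left-hand side of \eqref{resf} is minus the limit of the sum of the residues of $I$ in the rectangle.
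Apart from the points $\omega$, the only possible pole is $s=1$.
By \eqref{MM}, \eqref{M} and $AA^*=A+A^*$,
\[
I=A^*(M-\ell)+\frac{MM^*}{c+\ell}-AM^*-A\ell ,
\]
and the last three terms are holomorphic at $s=1$.
Now $M-\ell=-\sum_\rho w(\rho)^n/(s-\rho)$.
The residue of $A^*(s)/(s-\rho)$ at $s=1$ is $-A^*(\rho)$, because $A^*$ has no other pole and vanishes at infinity.
Hence
\[
\Res_{s=1}I=\sum_\rho w(\rho)^n\bigl(1-w(\rho)^{-n}\bigr)=-\lambda_n ,
\]
which proves \eqref{resf}. The last assertion holds because every $\omega$ lies in a Jensen disc.
\end{proof}

For $c=1$ this recovers Suzuki's result that RH implies \eqref{id}.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Here $F=\xi$. For $s=1/2-iz$, definition \eqref{defK} gives
\begin{equation}\label{avg}
|K_n(z)|^2=|M_n(s)|^2\,\frac{\log(1+u^2)}{2u^2}=\int_0^1\frac{a\,|M_n(s)|^2}{1+a^2u^2}\,da .
\end{equation}
By \eqref{M} this is $\ll_n(1+|u|^{1/2})|s|^{-2}$, so $K_n\in L^2(\R)$ by \eqref{kolm}.
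Proposition \ref{res} with $c=1/a$ shows that (1) implies (2), and (2) contains (3).
Since \eqref{gap} shows that (3) implies (1), it remains to prove \eqref{gap}.

Until the end of the section, $\sum$ without subscript runs over the zeros
$\rho=1/2+\delta+i\gamma$ with $\delta>0$.
By \cite{PT21}, they all satisfy $|\gamma|>T_0:=3\cdot10^{12}$. Put $S:=\sum\delta/|\gamma|^3$.

\subsection{A comparison function}

Let $h:=f-\kappa$. By \eqref{kappa} and $\lambda_1<1/40$, we have
\[
h(1)=\lambda_1,\qquad \Re\,h>-1/40\quad\text{in }\Re(s)>1/2 .
\]
On the critical line $h=x+iu$, where $x=\sum(v_\rho-\kappa_\rho)$ and $\kappa_\rho:=\Re\,v_\rho(1)$.
The function $g:=1/(1+h)$ is holomorphic in $\Re(s)\geq1/2$, with $\Re\,g\geq0$ and $|g|\leq2$.
We write $x_\pm=\max(\pm x,0)$.

\begin{lemma}\label{lemx}
We have $\kappa\geq0$ and
\[
\int x_-\,d\mu\leq S,\qquad
\int x\,d\mu=\sum\frac1{\rho(1-\rho)},\qquad
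\int xg\,d\mu=\sum\frac{g(\rho)}{\rho(1-\rho)}.
\]
\end{lemma}

\begin{proof}
We have $v_\rho(1)=2\delta/(b+i\gamma)$ with $b=\gamma^2+\delta^2-1/4\in(0,\gamma^2)$. Hence
\[
0<\kappa_\rho=\frac{2\delta}{b+\gamma^2/b}\leq\frac{2\delta}{\gamma^2+\delta^2}.
\]
On the critical line, for $|t|\leq|\gamma|$,
\[
v_\rho v_{\bar\rho}=\frac{4\delta^2}{(\gamma^2+\delta^2)^2-t^2(2\gamma^2-2\delta^2-t^2)}\geq\kappa_\rho^2 ,
\]
and so $v_\rho+v_{\bar\rho}\geq2\kappa_\rho=\kappa_\rho+\kappa_{\bar\rho}$.
Therefore $x_-\leq\sum\kappa_\rho\mathbf 1_{|t|>|\gamma|}$.
Since $\mu(|t|>|\gamma|)\leq1/(\pi|\gamma|)$, the first estimate follows.

Moving the line of integration to the right, we find
\[
\int v_\rho g\,d\mu=\frac1{2\pi i}\int_{\Re(s)=1/2}\frac{v_\rho(s)g(s)}{s(1-s)}\,ds
=v_\rho(1)g(1)+\frac{g(\rho)}{\rho(1-\rho)},
\]
and the same holds with $1$ in place of $g$.
The latter case shows that $\sum\int v_\rho\,d\mu<\infty$, so we may sum over $\rho$.
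Subtracting $\kappa\int g\,d\mu=\kappa g(1)$, respectively $\kappa$, gives the two identities.
\end{proof}

\begin{lemma}\label{lemg}
For every zero with $\delta>0$ we have $\Re\,g(\rho)\geq\delta/(36\log|\gamma|)$.
\end{lemma}

\begin{proof}
Let $s=2+i\gamma$. Stirling's formula and $|(\zeta'/\zeta)(s)|\leq|(\zeta'/\zeta)(2)|<0.6$ give
$|\ell(s)-\frac12\log|\gamma||\leq3$.
For every zero $\varrho$ with $\Re(\varrho)>1/2$ we have
\[
|v_\varrho(s)|\leq\frac1{|s-\varrho|^2}\leq\Re\frac1{s-\varrho},\qquad
\Re\frac1{s-\varrho'}\geq\frac12\,\Re\frac1{s-\varrho},
\]
because $1\leq\Re(s-\varrho)\leq\Re(s-\varrho')\leq2$.
Thus $|f(s)|\leq2|\ell(s)|$ and $\Re f(s)\geq\frac12\Re\,\ell(s)$.
Since $\log|\gamma|>28$, we get $|1+h(s)|\leq2\log|\gamma|$ and $\Re(1+h(s))\geq\frac16\log|\gamma|$.
Hence $\Re\,g(s)\geq1/(24\log|\gamma|)$.

By the Poisson representation of positive harmonic functions,
$r^{-1}\Re\,g(1/2+r+i\gamma)$ is nonincreasing in $r>0$.
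Comparing $r=\delta$ with $r=3/2$ proves the lemma.
\end{proof}

\subsection{Proof of \eqref{gap}}

For $\Re(y)\geq-1/40$ define
\[
\Phi(y):=\log(1+y)+\lambda_1^2\int_0^1\frac{a\,da}{1+ay}
=\log(1+y)+\lambda_1^2\,\frac{y-\log(1+y)}{y^2}.
\]
Then $\Phi(\lambda_1)=\lambda_1$ and $\Re\,\Phi(iu)=(\lambda_1^2+u^2)\log(1+u^2)/(2u^2)$.
By \eqref{M} and \eqref{avg}, $\frac1{2\pi}\Vert K_1\Vert^2=\int\Re\,\Phi(iu)\,d\mu$.
The function $\Phi\circ h$ has bounded imaginary part, so as a function of $w$ it lies in the Hardy space $H^2$ of the disc.
Its boundary mean is therefore $\Phi(h(1))=\lambda_1$. Thus
\begin{equation}\label{Delta}
\Delta:=\lambda_1-\frac1{2\pi}\Vert K_1\Vert^2=\int\Re\bigl(\Phi(x+iu)-\Phi(iu)\bigr)\,d\mu .
\end{equation}
Since $a/|1+ay|\leq1/|1+y|$ for $0<a\leq1$, we have
\[
\left|\Phi'(y)-\frac1{1+y}\right|\leq\frac{\lambda_1^2}{|1+y|^2}\leq\frac12\,\Re\frac1{1+y},
\]
and hence $\frac12\Re\frac1{1+y}\leq\Re\,\Phi'(y)\leq2$. If $x\geq0$, then
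\[
\frac12\int_0^x\frac{(1+r)\,dr}{(1+r)^2+u^2}\geq\frac x4\cdot\frac{1+x}{(1+x)^2+u^2}=\frac x4\,\Re\,g .
\]
So, for either sign of $x$,
\begin{equation}\label{pointwise}
\frac x4\,\Re\,g-2x_-\leq\Re\bigl(\Phi(x+iu)-\Phi(iu)\bigr)\leq2x_+ .
\end{equation}

The number $\rho(1-\rho)=\gamma^2+1/4-\delta^2-2i\delta\gamma$ has modulus between $\gamma^2$ and $\gamma^2+1$.
Its reciprocal thus has real part at least $1/(2\gamma^2)$
and imaginary part of modulus at most $2\delta/|\gamma|^3$.
Now \eqref{Delta}, \eqref{pointwise} and the two lemmas give
\[
\Delta\geq\frac14\sum\left(\frac{\Re\,g(\rho)}{2\gamma^2}-\frac{4\delta}{|\gamma|^3}\right)-2S
\geq\sum\frac{\delta}{\gamma^2\log|\gamma|}\left(\frac1{288}-\frac{3\log|\gamma|}{|\gamma|}\right).
\]
The last bracket exceeds $1/300$ for $|\gamma|>T_0$. In the other direction,
\[
\Delta\leq2\int(x+x_-)\,d\mu\leq2\sum\gamma^{-2}+2S\leq3\sum\gamma^{-2}.
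\]
Finally, for $T\geq T_0$ the number of zeros with $0<\gamma\leq T$ is at most $(T/2\pi)\log T$,
by the explicit Riemann--von Mangoldt formula \cite{Ro41}.
The symmetries of the zeros and partial summation yield
\[
\sum_{\beta>1/2}\frac1{\gamma^2}\leq\sum_{\gamma>T_0}\frac1{\gamma^2}
\leq\frac{1+\log T_0}{\pi T_0}<3.2\cdot10^{-12}.
\]
This completes the proof.\hfill$\Box$

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Let $F\in\X$ have no zeros with $|\gamma|<14$, let $n\geq2$, and put $V_n:=1+\sum_{k=0}^{n-1}|d_k|$.
In Section \ref{sec41} the implied constants are effective and depend only on $C_0$. Note that $\lambda_1\ll1$.

\subsection{The zero-free region}\label{sec41}

We first show that the single norm $\Vert G_n\Vert$ controls all of $\lambda_1,\dots,\lambda_n$.

\begin{lemma}\label{lemV}
We have $V_n\ll n^3(1+\Vert G_n\Vert)$.
\end{lemma}

\begin{proof}
Let $p(w)=\sum_{k<n}(d_k-1)w^{n-1-k}$ and $m^2=\sum_{k<n}|d_k-1|^2=\int|p|^2d\mu$.
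By \eqref{M}, $H_n-A_n=p(w)/(s(1+\ell))$.
By \eqref{kolm}, the set where $|u|>16\lambda_1n^2$ has $\mu$-measure at most $1/(2n)$.
Since $|p|^2\leq nm^2$, this set carries at most half of $\int|p|^2d\mu$. Hence
\[
\frac1{2\pi}\int_\R|H_n-A_n|^2\,dt=\int\frac{|p|^2}{1+u^2}\,d\mu\gg\frac{m^2}{n^4}.
\]
As $\int_\R|A_n|^2dt=2\pi n$, we obtain $m\ll n^2(\Vert G_n\Vert+\sqrt n)$.
Finally, $V_n\leq1+n+m\sqrt n$.
\end{proof}

The next lemma is a power sum estimate of Tur\'an's type.

\begin{lemma}\label{lemR}
We have $R^{n/20}\leq n^{O(1)}V_n$.
\end{lemma}

\begin{proof}
We may assume $R>1$. Since $w(s)\to1$ as $s\to\infty$,
there is a zero $\rho_1=1/2+\delta+i\gamma_1$ with $\delta>0$ and $|w(\rho_1)|=1/R$. Note that
\begin{equation}\label{absw}
|w(s)|^{-2}=1+\frac{2\Re(s)-1}{|s-1|^2}.
\end{equation}
If $|\gamma_1|>n$, then $R^2\leq1+n^{-2}$ and the claim is trivial. So let $14\leq|\gamma_1|\leq n$.

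Put $s_0=\rho_1+\delta$ and let $\mathcal D_r$ be the disc $|s-s_0|\leq r\delta$.
On $\mathcal D_2$ we have $|w|\leq1$ and $1\leq|s|\leq2n$.
On $\mathcal D_{1/2}$ we have $2\Re(s)-1\geq3\delta$ and $|s-1|\leq\frac{59}{56}|\rho_1-1|$.
Since $R^2-1\leq1/196$, \eqref{absw} gives
\begin{equation}\label{small}
|w|^{-2}\geq1+\tfrac43(R^2-1)\geq R^{5/2}\qquad\text{on }\mathcal D_{1/2}.
\end{equation}

Let $\Pi(s)=\prod_{\rho\in\mathcal D_3}((s-\rho)/\delta)$. Its degree $J$ is $O(\log n)$ by \eqref{density}.
On $\mathcal D_2$ we have $|\Pi|\leq5^J$, and $|\delta\Pi(s)/(s-\rho)|\leq5^J$ for every zero $\rho$.
Treating $|\rho|\leq4n$ and $|\rho|>4n$ separately, we get
\[
\sum_\rho\frac1{|\rho|}\left|\frac{\delta\Pi(s)}{s-\rho}\right|\leq n^{O(1)}\qquad\text{on }\mathcal D_2 .
\]
Now $\ell=sM_1-\lambda_1$ and $M_n(1-s)=-\sum_\rho A_n(1-\rho)/(s-\rho)$, where $|A_n(1-\rho)|\leq2nR^n/|\rho|$.
Hence $|\delta\Pi\ell|\leq n^{O(1)}$ and $|\delta\Pi M_n^*|\leq n^{O(1)}R^n$ on $\mathcal D_2$.

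The function $\Psi=\delta\Pi U_n$ is holomorphic on $\mathcal D_2$.
The two expressions in \eqref{tail}, together with \eqref{small}, give
\[
|\Psi|\leq n^{O(1)}V_n\quad\text{on }\mathcal D_2,\qquad
|\Psi|\leq n^{O(1)}R^{-n/4}\quad\text{on }\mathcal D_{1/2}.
\]
Since $\log(4/3)/\log4>1/5$, Hadamard's three circles theorem yields
$|\Psi|\leq n^{O(1)}V_nR^{-n/20}$ on $\mathcal D_{3/2}$.

By Chebyshev's lower bound for monic polynomials on an interval,
there is $r\in[5/4,3/2]$ with $\prod_{\rho\in\mathcal D_3}\bigl|r-|\rho-s_0|/\delta\bigr|\geq16^{-J}$.
Then $|\Pi|\geq16^{-J}$ on $\partial\mathcal D_r$.
The function $U_n-\ell$ is holomorphic on $\mathcal D_r$, and $\rho_1$ lies inside this disc.
So the argument principle gives
\[
1\leq\frac1{2\pi i}\int_{\partial\mathcal D_r}U_n(s)\,ds
\leq\frac32\,16^J\max_{\mathcal D_{3/2}}|\Psi|\leq n^{O(1)}V_nR^{-n/20}.\qedhere
\]
\end{proof}

Suppose that $\Vert G_n\Vert^2\leq2\pi|\lambda_n|$.
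Since $|\lambda_n|\leq V_n$, Lemma \ref{lemV} gives $V_n\ll n^6$.
Lemma \ref{lemR} then gives $\log R\ll(\log n)/n$.
By \eqref{absw} and symmetry, $\log R\gg|\beta-1/2|/\gamma^2$ for every zero, and \eqref{region} follows.
If this holds for infinitely many $n$, all zeros lie on the critical line.
The converse is contained in Proposition \ref{res}.

\subsection{Growth when RH is false}

Let $R>1$; the constants may now depend on $F$.
Only finitely many zeros have $|w(\rho)|=R$, and the others satisfy $|w(\rho)|\leq R_1$ for some $1\leq R_1<R$.
In the sum $2\lambda_n=\sum_\rho A_n(\rho)A_n(1-\rho)$, the terms with $|w(\rho)|=R^{\pm1}$ are $O(R^n)$,
and the others have modulus at most $n^2R_1^n/|\rho(1-\rho)|$.
Thus $\lambda_n=O(R^n)$ and $d_k=O(R^k)$.
The bound $|H_n|\leq|A_n|+|B_n|$ now gives $\Vert G_n\Vert\ll R^n$.

On a fixed compact segment of the critical line free of zeros, $\ell$ is bounded and
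\[
M_n(s)=-\sum_{|w(\rho)|=R}\frac{w(\rho)^n}{s-\rho}+O(nR_1^n).
\]
The finitely many distinct functions $1/(s-\rho)$ occurring here are linearly independent in $L^2$ of the segment.
Hence $\Vert G_n\Vert\gg R^n$ for all large $n$.\hfill$\Box$

\section{Proof of Theorem \ref{thm3}}\label{sec5}

We write $D_n(F):=\frac1{2\pi}\Vert G_n\Vert^2-\lambda_n$ and $Q_n:=Q_{n,1}$.
We attach small clusters of zeros to $F_0$ and compute $D_n$ by Proposition \ref{res}.

\subsection{A cluster of five zeros}

For $\tau=\cos2\theta$ with $\pi/6\leq\theta\leq\pi/3$, so that $|\tau|\leq1/2$,
let $Y_\tau=\{0,\pm e^{i\theta},\pm e^{-i\theta}\}$ be the set of roots of $p_\tau(y)=y^5-2\tau y^3+y$.
For real $\Lambda$ put
\[
S_\Lambda(y):=\sum_{\eta\in Y_\tau}\frac{e^{\Lambda\eta}}{y-\eta},\qquad
\sigma:=\sum_{\eta\in Y_\tau}e^{\Lambda\eta}=1+4\cosh(\Lambda\cos\theta)\cos(\Lambda\sin\theta),
\]
and let $\phi:=S_0=p_\tau'/p_\tau$.
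Since $36\tau^2<20$, the roots of $p_\tau'=5y^4-6\tau y^2+1$ are simple, have modulus $5^{-1/4}$, and lie off both axes.
Let $y_1,y_2$ be those with positive real part.

\begin{lemma}\label{cluster}
We have
\[
\sum_{k=1}^2\frac1{\phi'(y_k)}=-\frac{2\tau}{25},\qquad
\sum_{k=1}^2\frac{S_\Lambda(y_k)S_{-\Lambda}(y_k)}{\phi'(y_k)}=\frac{\sigma^2-25}{10}.
\]
If $g$ is holomorphic on $|y|\leq2$ and $|g|\leq\alpha$ with $\alpha$ small,
then $\phi+g$ has exactly two zeros with $|y|\leq2$ and $\Re(y)>0$.
They are simple and equal to $y_k+O(\alpha)$, and $1/(\phi+g)$ has residues $1/\phi'(y_k)+O(\alpha)$ there,
uniformly in $\tau$.
\end{lemma}

\begin{proof}
The rational functions $1/\phi$ and $S_\Lambda S_{-\Lambda}/\phi$ are odd,
so each has equal residues at $y_k$ and $-y_k$. At infinity,
\[
\frac1\phi=\frac y5-\frac{4\tau}{25y}+O(y^{-3}),\qquad
\frac{S_\Lambda S_{-\Lambda}}\phi=\frac{\sigma^2}{5y}+O(y^{-3}).
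\]
The first has no other finite poles, and the second has residue $1$ at each of the five points of $Y_\tau$.
This gives both sums.
The rest follows from Rouch\'e's theorem for $p_\tau'+gp_\tau$ and Cauchy's estimate for $g'$.
\end{proof}

Let either $e(s)=s$ and $L=\{0\}$, or $e(s)=2^{s/2}-2^{-s/2}$ and $L=(2\pi/\log2)\Z$.
For $\mathbf t\in\R^N$, $\boldsymbol\tau\in[-1/2,1/2]^N$ and $0\leq\epsilon<1/4$, we set
\begin{equation}\label{family}
F:=F_0P,\qquad
P(s):=\prod_{j=1}^N\prod_{\pm}\prod_{\eta\in Y_{\tau_j}}e\left(s-\tfrac12\mp it_j-\epsilon\eta\right).
\end{equation}
Since $e$ is real and odd and $Y_\tau=-Y_\tau=\overline{Y_\tau}$, we have $F\in\X$.
Up to a constant factor, $P$ has one of the two forms in the theorem.
Its zeros form clusters around the points $1/2+it$ with $t\in\pm t_j+L$; we call these $t$ the \emph{centers}.
For $\epsilon>0$ it has zeros off the line, and each Jensen disc lies in
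$|s-1/2-it|\leq\sqrt2\,\epsilon$ for some center $t$.

Let $F_{\mathbf t}$ be the function obtained for $\epsilon=0$.
By \eqref{tail}, $d_k(F)$ is continuous in $\boldsymbol\tau$,
and $d_k(F)=d_k(F_{\mathbf t})+O_k(\epsilon)$ locally uniformly in $\mathbf t$.
By $|H_n|\leq|A_n|+|B_n|$ and dominated convergence, $D_n(F)$ is continuous in $\boldsymbol\tau$.

\subsection{Proof of (1)}

\emph{Step 1: a nonsingular matrix.}
Let $q_n(t)=\Re\,Q_n(1/2+it)=|A_n|^2-|B_n|^2$, formed with $F_{\mathbf t}$,
and let $X(t)=(1/4+t^2)^{-1}=2-w-w^{-1}$. Then
\[
q_n=X\Bigl(\Bigl|\sum_{k<n}w^k\Bigr|^2-\Bigl|\sum_{k<n}d_kw^{k}\Bigr|^2\Bigr)
\]
is a polynomial in $X$ of degree at most $n$ without constant term.
Its coefficient of $X^n$ is $\pm(1-d_0d_{n-1})$. Put
\[
X_k(t)=\sum_{\nu\in L}X(t+\nu)^k,\qquad
\mathsf Q=\Bigl(\sum_{\nu\in L}q_n(t_j+\nu)\Bigr)_{1\leq n,j\leq N}.
\]
It follows that
\[
\det\mathsf Q=\pm\det\bigl(X_k(t_j)\bigr)_{1\leq k,j\leq N}\prod_{n=1}^N(1-d_0d_{n-1}).
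\]
The meromorphic function $X_k$ has a pole of order $k$ at $i/2$.
So the $X_k$ are linearly independent, and the first factor is not identically zero in $\mathbf t$.
A pair of zeros $1/2\pm it$ contributes $2-w^k-w^{-k}$ to $\lambda_k$,
which is a polynomial in $X$ of exact degree $k$ without constant term.
Hence $d_k(F_{\mathbf t})$, continued analytically in $t_1$, has a pole at $i/2$,
and no factor $1-d_0d_{n-1}$ vanishes identically.

By real-analyticity, there is a closed cube $\Omega\subset\R^N$, with all coordinates above any prescribed height,
on which $\mathsf Q$ is invertible and the $2N$ cosets $\pm t_j+L$ are distinct.
From now on constants may depend on $F_0$, $N$ and $\Omega$, and $\epsilon>0$ is small.
\smallskip

\emph{Step 2: the choice of $\mathbf t$.}
Call a center $t$ \emph{bad} if $|t|>\epsilon^{-2}$ or if $t$ is within $\epsilon^{3/4}$ of the ordinate of a zero of $F_0$.
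Choose $\mathbf t\in\Omega$ uniformly at random.
By \eqref{density}, the second condition holds for $\pm t_j+\nu$ with probability $O(\epsilon^{3/4}\log(|\nu|+2))$.
So with probability $1-o(1)$ no center with $|\nu|\leq\epsilon^{-1/2}$ is bad.
The sum of $X(t)$ over the remaining bad centers has expectation $O(\epsilon^{5/4}\log(1/\epsilon))$.
We can therefore fix $\mathbf t\in\Omega$, depending on $\epsilon$ but not on $\boldsymbol\tau$, with
\begin{equation}\label{bad}
\sum_{t\ \mathrm{bad}}X(t)\leq\epsilon^{9/8}.
\end{equation}

\emph{Step 3: the residues.}
The discs $|s-1/2-it|\leq2\epsilon$ around the centers are disjoint and contain the Jensen discs in their interiors.
By Proposition \ref{res}, $D_n(F)=\sum_tr_n(t)$,
where $r_n(t)$ is the sum of the residues of $Q_n/(1+\ell)$ in the right half of the disc at $t$.
On the boundary of this half-disc $|1+\ell|\geq1$, so $r_n(t)\ll\epsilon X(t)$ for $n\leq N$.

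Let $t\in\pm t_j+L$ be a center that is not bad, and let $s=1/2+it+\epsilon y$ with $|y|\leq2$.
The formula $\ell=sM_1-\lambda_1$ for $F_0$, together with \eqref{density},
gives $(F_0'/F_0)(s)\ll\epsilon^{-3/4}\log^2(1/\epsilon)$.
Also $(P'/P)(s)=\epsilon^{-1}\phi(y)+O(1)$, where $\phi$ is formed with $\tau_j$.
Thus $\epsilon(1+\ell(s))-\phi(y)$ is holomorphic and $O(\epsilon^{1/5})$, and Lemma \ref{cluster} yields
\[
\Re\,r_n(t)=-\frac{2\tau_j}{25}\,\epsilon^2q_n(t)+O\bigl(\epsilon^{11/5}X(t)\bigr).
\]
We sum over the centers, using \eqref{bad} and the evenness of $q_n$, and obtain
\[
\bigl(D_n(F)\bigr)_{n\leq N}=-\frac{4\epsilon^2}{25}\,\mathsf Q\bigl(\boldsymbol\tau-\mathbf r(\boldsymbol\tau)\bigr),
\]
where $\mathbf r$ is continuous and uniformly $O(\epsilon^{1/8})$.
For small $\epsilon$, $\mathbf r$ maps $[-1/2,1/2]^N$ into itself.
At a fixed point, which exists by Brouwer's theorem, $D_1(F)=\dots=D_N(F)=0$.\hfill$\Box$

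\subsection{Proof of (2)}

In \eqref{family} take $e(s)=s$, $N=1$ and
\[
s_1=\tfrac12+it_1,\qquad\Lambda=\tfrac14\log n,\qquad\epsilon=|s_1|^2\Lambda/n .
\]
For $s=s_1+\epsilon y$ and $|y|\leq2$ we have $\epsilon(1+\ell(s))=\phi(y)+O(\epsilon)$.
By Lemma \ref{cluster}, the zeros of $1+\ell$ in $\Re(s)>1/2$ are
$\omega_k=s_1+\epsilon y_k+O(\epsilon^2)$ for $k=1,2$ and their conjugates,
and $1/\ell'(\omega_k)=\epsilon^2(1/\phi'(y_k)+O(\epsilon))$.

Since $(w'/w)(s_1)=-|s_1|^{-2}$, we have for $\eta\in Y_\tau$
\[
w(s_1+\epsilon\eta)^{\pm n}=w(s_1)^{\pm n}e^{\mp\Lambda\eta}+O(n^{-3/4}\log^2n).
\]
In $M_n(\omega_k)$ and $M_n(1-\omega_k)=-\sum_\rho A_n(1-\rho)/(\omega_k-\rho)$,
the cluster at $\bar s_1$ contributes $O(n^{1/4})$.
The zeros of $F_0$ contribute $O(\log^2n)$, because $|A_n(\rho)|\leq\min(2,n/|\rho|)$ for them.
As $\phi(y_k)=0$, we find
\begin{align*}
\epsilon M_n(\omega_k)&=-w(s_1)^nS_{-\Lambda}(y_k)+O(n^{-2/3}),\\
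\epsilon M_n(1-\omega_k)&=w(s_1)^{-n}S_\Lambda(y_k)+O(n^{-2/3}),
\end{align*}
where $S_{\pm\Lambda}(y_k)\ll n^{1/4}$.
By \eqref{MM}, $Q_n(\omega_k)=-M_n(\omega_k)M_n(1-\omega_k)$.
Proposition \ref{res} and Lemma \ref{cluster} now give
\[
D_n(F)=\frac{\sigma^2-25}{5}+o(1)\qquad(n\to\infty),
\]
uniformly in $\theta$.
For large $n$, $\cos(\Lambda\sin\theta)$ takes both values $0$ and $1$ on $[\pi/6,\pi/3]$.
At these points $\sigma=1$ and $\sigma\geq2n^{1/8}$, respectively.
By continuity, $D_n(F)=0$ for some $\theta$.
The zero $s_1+\epsilon e^{-i\theta}$ has $\beta-1/2\geq\epsilon/2\geq\gamma^2(\log n)/(8n)$.\hfill$\Box$

\section{Concluding remarks}

\subsection{On the unweighted identity for $n=1$}\label{sec61}

The argument leading to \eqref{Delta} also applies to $\Phi_1(y)=1-(1-\lambda_1^2)/(1+y)$.
Indeed, $\Phi_1(\lambda_1)=\lambda_1$, $\Re\,\Phi_1(iu)=|sH_1(s)|^2$, and $|\Phi_1'|\leq2$ for $\Re(y)\geq-1/40$.
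Lemma \ref{lemx} therefore gives, unconditionally for $\xi$,
\[
\left|\lambda_1-\frac1{2\pi}\Vert G_1\Vert^2\right|\leq2\int|x|\,d\mu
\leq3\sum_{\beta>1/2}\frac1{\gamma^2}<10^{-11}.
\]
Unlike $\Re\,\Phi'$, the function $\Re\,\Phi_1'$ changes sign. This is why the weight in \eqref{defK} is needed.

\subsection{On the limits of the results}

We do not decide whether the unweighted identity \eqref{id} for $n=1$ implies RH for $\xi$ itself.
A disproof of this implication would disprove RH.
Theorem \ref{thm3} shows that a proof cannot rest only on the properties defining $\X$
and a verification of RH up to a finite height.
The Dirichlet series obtained there lie outside the Selberg class,
since their Euler factor at $2$ has zeros in $\Re(s)>1/2$.
Finally, by Li's criterion, extending the inequality $\Vert K_n\Vert^2\leq2\pi\lambda_n$
from $n=1$ to all $n$ is equivalent to proving RH.

\begin{thebibliography}{99}

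\bibitem{BSY99} M. Balazard, E. Saias, M. Yor,
Notes sur la fonction $\zeta$ de Riemann, 2,
\emph{Adv. Math.} \textbf{143} (1999), 284--287.

\bibitem{BoLa99} E. Bombieri, J. C. Lagarias,
Complements to Li's criterion for the Riemann hypothesis,
\emph{J. Number Theory} \textbf{77} (1999), 274--287.

\bibitem{Br05} F. C. S. Brown,
Li's criterion and zero-free regions of $L$-functions,
\emph{J. Number Theory} \textbf{111} (2005), 1--32.

\bibitem{La06} J. C. Lagarias,
Hilbert spaces of entire functions and Dirichlet $L$-functions,
\emph{Frontiers in number theory, physics, and geometry I}, Springer, 2006, 365--377.

\bibitem{Li97} X.-J. Li,
The positivity of a sequence of numbers and the Riemann hypothesis,
\emph{J. Number Theory} \textbf{65} (1997), 325--333.

\bibitem{NN26} J. Najnudel, A. Nikeghbali,
Cauchy laws for zeta logarithmic derivatives and stationary Stieltjes transforms,
arXiv:2609.15862.

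\bibitem{Pa18} N. Paloj\"arvi,
Explicit zero-free regions and a $\tau$-Li-type criterion,
arXiv:1807.01506.

\bibitem{PT21} D. Platt, T. Trudgian,
The Riemann hypothesis is true up to $3\cdot10^{12}$,
\emph{Bull. Lond. Math. Soc.} \textbf{53} (2021), 792--797.

\bibitem{Ro41} J. B. Rosser,
Explicit bounds for some functions of prime numbers,
\emph{Amer. J. Math.} \textbf{63} (1941), 211--232.

\bibitem{Su23} M. Suzuki,
Li coefficients as norms of functions in a model space,
\emph{J. Number Theory} \textbf{252} (2023), 177--194; arXiv:2301.05779.

\bibitem{SuA} M. Suzuki,
The screw line of the Riemann zeta-function and its applications,
arXiv:2209.04658.

\bibitem{SuB} M. Suzuki,
On the Hilbert space derived from the Weil distribution,
arXiv:2301.00421.

\bibitem{Tit86} E. C. Titchmarsh,
\emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown,
Oxford University Press, 1986.

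\end{thebibliography}

\end{document}
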